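\documentclass{amsart}
\usepackage{amssymb}
\def\R{\mathbb{R}}
\def\epsi{\varepsilon}
\def\e{\mathrm{e}}
\DeclareMathOperator{\Ran}{Ran}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem*{Con}{Condition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\begin{document}
\title[Semiclassical Limit from Conservation of Energy]{The Semiclassical Limit in a
Short Scale Periodic Potential from Conservation of Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $H=-\frac12\Delta+V(x)+W(\epsi x)$ with $V$ lattice periodic and $W$ a Schwartz
function. H\"overmann, Spohn, and Teufel showed that on isolated Bloch bands the
macroscopic position operator converges strongly, as $\epsi\to0$, to the solution of the
semiclassical equations of motion. We give a short proof of this theorem and deduce the
limit of other semiclassical observables. The proof is one Gronwall estimate, in which
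transitions to other bands are controlled by conservation of energy. It needs no adiabatic
theorem, no Egorov theorem, and no pseudodifferential calculus.
\end{abstract}
\maketitle

\section{Introduction}

An electron in a crystal responds to a weak electric field like a classical particle whose
kinetic energy is one of the band functions $E_n$ of the crystal \cite{AM}. If $W$ is the
potential of the field, position and quasimomentum obey
\begin{equation}\label{flow}
\dot r=\nabla E_n(k)\,,\qquad \dot k=-\nabla W(r)\,.
\end{equation}
Our aim is to derive these equations from quantum mechanics by elementary means.

The quantum dynamics on $L^2(\R^d)$ is $U^\epsi(t)=\e^{-itH}$ with
\begin{equation}\label{ham}
H=-\tfrac12\Delta+V(x)+W(\epsi x)\,,\qquad 0<\epsi\le1\,,
\end{equation}
where $V$ is the periodic potential of the crystal. Equations \eqref{flow} refer to lengths
and times of order $\epsi^{-1}$. The object to be compared with $r(t)$ is therefore
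\[
x^\epsi(t)=U^\epsi(-t/\epsi)\,\epsi x\,U^\epsi(t/\epsi)\,.
\]
H\"overmann, Spohn, and Teufel \cite{HST} proved that on each isolated band $x^\epsi(t)$
converges strongly to the solution of \eqref{flow} which starts at the origin, regarded as
a function of the initial quasimomentum. The case $W=0$ is treated in \cite{AK}.

Three lines of work lead to \eqref{flow}. The first constructs approximate solutions by
two scale expansions, see e.g.\ \cite{GRT,CS}. The construction of Carles and Sparber
\cite{CS} is free of pseudodifferential calculus, but it concerns packets which concentrate
at a single quasimomentum. The second identifies weak limits of Wigner functions
\cite{GMMP,BMP}. The third, which yields statements about operators, proceeds in two
stages. An adiabatic theorem shows that the band subspace is almost invariant, and the
motion within this subspace is then treated by Egorov's theorem. In \cite{HST,TS} the two
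stages are linked by an effective Hamiltonian built from a choice of Bloch functions. Later
versions \cite{PST,T,ST} use Weyl calculus with operator valued symbols, and they also
provide corrections of higher order. Among these, the argument of Stiepan and Teufel
\cite{ST} dispenses with eigenfunctions, but it takes the superadiabatic projection as an
input.

In this paper neither stage is carried out. Let $p=-i\nabla_x$ and consider
\[
G=H-\big(E_n(p)+W(\epsi x)\big)\,.
\]
This operator vanishes on the $n$-th band subspace and has a bounded inverse on its
complement, so it measures the distance from the band. It is also the difference of the
quantum and the classical energy, each of which is conserved by its own dynamics. Hence, as
long as position and quasimomentum follow the classical orbit, the electron cannot leave
the band. Conversely, as long as it stays in the band, its velocity is $\nabla E_n$ up to
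a rapid oscillation. Both implications hold as linear estimates, the second one with a time
integral, and Gronwall's lemma completes the proof.

The individual tools are known. The formulation by strong convergence and the energy bound
on the velocity are taken from \cite{HST}. Removing an oscillating term by writing it as a
commutator with $H$ is the basic device of adiabatic theory \cite{K1,ASY,HST}. Here it is
used once, for the velocity. The comparison of Heisenberg operators with a classical orbit
goes back to Hepp \cite{He}. Gronwall estimates for a distance between quantum and
classical states were developed by Golse and Paul \cite{GP}, see \cite{BE} for periodic
states and \cite{GM} for the Dirac equation. Lemma \ref{pos} is the usual Fourier argument
for operator Lipschitz bounds \cite{AP}. Conservation of energy is a familiar means of
keeping a solution close to a manifold of energy minimizing solitons \cite{KKS}. We use it
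as an operator identity, so that the band need not be the lowest one. This use of it in
place of the adiabatic theorem, and the resulting closed estimate for $x^\epsi(t)$, we have
not found in the literature.

Section \ref{per} recalls the facts from Bloch--Floquet theory that we need, and Section
\ref{main} contains the statements. The main theorem is proved in Sections \ref{vel} and
\ref{conv}, without using any result of \cite{HST}. Other observables are treated in
Section \ref{obs}, and Section \ref{deg} comments on the assumption that the band is
isolated.

\section{Periodic Schr\"odinger operators}\label{per}

Throughout the paper we impose
\begin{Con}[$\mathrm{C_{per}}$]
$V$ is real, periodic with respect to a lattice $\Gamma\simeq\mathbb{Z}^d$, and
infinitesimally operator bounded with respect to $-\Delta$.
\end{Con}
Then $H_{\rm per}=\frac12p^2+V$ is self-adjoint and bounded below. Its domain is the Sobolev
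space $H^2$ and its form domain is $H^1$, with equivalence of the respective norms
\cite[Theorems X.12, X.18]{RS2}.

Let $\Gamma^*$ be the dual lattice, and let $M$ and $M^*$ be fundamental cells of $\Gamma$
and $\Gamma^*$. A function of $k$ is called periodic if it is $\Gamma^*$-periodic. We use
the following standard facts, see \cite[Section XIII.16]{RS4} and \cite[Chapter VII]{K2}.
The transformation
\[
(\mathcal U\psi)(k,x)=\sum_{\gamma\in\Gamma}\e^{-i(x+\gamma)\cdot k}\psi(x+\gamma)
\]
is unitary from $L^2(\R^d)$ onto $\int^\oplus_{M^*}L^2(M)\,dk$, with $dk$ normalized. It
decomposes $H_{\rm per}$ into the fibers $H_{\rm per}(k)=\frac12(-i\nabla_x+k)^2+V$ with
periodic boundary conditions. These have discrete spectrum $E_1(k)\le E_2(k)\le\ldots$,
counted with multiplicity, and the functions $E_n$ are continuous and periodic. The $n$-th
band is \emph{isolated} if $E_n(k)$ is a simple eigenvalue for every $k$, and in this case
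$E_n$ is smooth. Let $\mathcal I$ be the set of indices of isolated bands, which may be
infinite. For $n\in\mathcal I$ let $P_n$ be the projection in $L^2(\R^d)$ whose fibers are
the eigenprojections for $E_n(k)$, and let $P_{\mathcal I}=\sum_{n\in\mathcal I}P_n$.

The lattice translation $\e^{i\gamma\cdot p}$ acts on the fiber at $k$ as the number
$\e^{i\gamma\cdot k}$. Consequently, for every bounded periodic Borel function $u$,
\begin{equation}\label{mult}
\mathcal U\,u(p)\,\mathcal U^{-1}=u(k)\,,\quad\text{and $u(p)$ commutes with $H_{\rm per}$
and $P_n$.}
\end{equation}
For $n\in\mathcal I$ the operator $G_n=H_{\rm per}-E_n(p)$ thus has the fibers
$H_{\rm per}(k)-E_n(k)$. By compactness of $\R^d/\Gamma^*$ there is an $\eta_n>0$ such that
\begin{equation}\label{gap}
\ker G_n=\Ran P_n\,,\qquad \sigma(G_n)\cap(-\eta_n,\eta_n)=\{0\}\,.
\end{equation}
Since the graph norm of $G_n$ is equivalent to the norm of $H^2$, it follows that
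\begin{equation}\label{coerc}
\|P_n\phi\|_{H^2}\le C_n\|\phi\|\,,\qquad
\|(1-P_n)\phi\|_{H^2}\le C_n\|G_n\phi\|\,,\qquad \phi\in H^2\,.
\end{equation}
The proofs make no further reference to the fibers.

\section{Main results}\label{main}

As in \cite{HST}, the external potential is subject to
\begin{Con}[$\mathrm{C_{ex}}$]
$W$ is real and belongs to $\mathcal S(\R^d)$.
\end{Con}

For $n\in\mathcal I$ let $(r_n(t;k),k_n(t;k))$ be the solution of \eqref{flow} in $\R^{2d}$
with initial value $(0,k)$. The functions $r_n(t;k)$ and $k_n(t;k)-k$ are smooth in $(t,k)$
and periodic in $k$. We set
\[
R(t)\psi=\sum_{n\in\mathcal I}r_n(t;p)P_n\psi
\]
whenever this orthogonal series converges. By \eqref{mult}, this is the operator written as
$\mathcal U^{-1}R(t)\mathcal U$ in \cite{HST}.

\begin{The}\label{T1}
Assume $(\mathrm{C_{per}})$ and $(\mathrm{C_{ex}})$, and let $T<\infty$. For every
$\psi\in\Ran P_{\mathcal I}\cap D(|x|)\cap H^1$ the vectors $x^\epsi(t)\psi$ and $R(t)\psi$
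are defined, and
\[
\lim_{\epsi\to0}\,\sup_{|t|\le T}\|x^\epsi(t)\psi-R(t)\psi\|=0\,.
\]
Moreover, for each $n\in\mathcal I$ there is a constant $C$ such that
\begin{equation}\label{rate}
\sup_{|t|\le T}\|x^\epsi(t)\psi-R(t)\psi\|\le C\epsi\,\big(\|\psi\|+\||x|\psi\|\big)\,,
\qquad\psi\in\Ran P_n\cap D(|x|)\,.
\end{equation}
\end{The}

This contains the main theorem of \cite{HST}, Theorem 3.1, which asserts convergence at
fixed $t$ for $\psi\in\Ran P_{\mathcal I}\cap D(|x|)\cap H^2$. Error bounds of order $\epsi$
are known from \cite{TS,PST}. Theorems 3.2 and 3.3 of \cite{HST}, on a block diagonal
comparison dynamics, are intermediate steps for which we have no need.

The same estimate determines the limit of bounded observables. We abbreviate
\[
\alpha_t(A)=U^\epsi(-t/\epsi)\,A\,U^\epsi(t/\epsi)\,,\qquad p^\epsi(t)=\alpha_t(p)\,.
\]
For a bounded Borel function $a(r,k)$ which is periodic in $k$ we put
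\[
a(R(t),K(t))=\sum_{n\in\mathcal I}a\big(r_n(t;p),k_n(t;p)\big)P_n\,,
\]
and we write $f(R(t))$ or $g(K(t))$ if only one variable occurs. The quasimomentum takes
values in a torus, so its convergence is expressed through periodic functions.

\begin{The}\label{T2}
Let $\psi\in\Ran P_{\mathcal I}$ and $t\in\R$. For every continuous periodic $g$,
\[
\lim_{\epsi\to0}g(p^\epsi(t))\psi=g(K(t))\psi\,.
\]
The same is true for a bounded periodic Borel function $g$ which is continuous outside a
closed periodic set $Z$, provided that $1_Z(K(t))\psi=0$.
\end{The}

If $g(k)$ is the representative of $k$ in $M^*$ and $Z=\partial M^*+\Gamma^*$, this is
Theorem 3.4 of \cite{HST}. The proviso is not stated there. When it fails, however, the
asserted limit is ambiguous: it depends on which faces are counted as part of $M^*$,
whereas $g(p^\epsi(t))$ does not.

Next let $a(r,k)$ be periodic in $k$, with Fourier series
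$\sum_{\gamma\in\Gamma}a_\gamma(r)\e^{i\gamma\cdot k}$. The Weyl quantization of
$a(\epsi x,k)$ is
\begin{equation}\label{weyl}
(a^{{\rm W},\epsi}\psi)(x)=\sum_{\gamma\in\Gamma}
a_\gamma\big(\epsi(x+\gamma/2)\big)\,\psi(x+\gamma)\,.
\end{equation}
We write $C_\infty(\R^d)$ for the continuous functions which vanish at infinity.

\begin{The}\label{T3}
Let $a_\gamma\in C_\infty(\R^d)$ and $\sum_\gamma\|a_\gamma\|_\infty<\infty$. Then for all
$\psi\in\Ran P_{\mathcal I}$ and $t\in\R$,
\[
\lim_{\epsi\to0}\alpha_t(a^{{\rm W},\epsi})\psi=a(R(t),K(t))\psi\,.
\]
\end{The}

This corresponds to Theorem 3.5 of \cite{HST}. The hypothesis holds for every continuous
symbol which vanishes as $|r|\to\infty$ and has $d+1$ bounded continuous derivatives in
$k$. Some regularity of this kind has to be understood in \cite{HST} as well, since the
conclusion can fail for symbols which are merely continuous, see the end of Section
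\ref{obs}.

\section{The velocity operator}\label{vel}

We start with two standard consequences of the self-adjointness of $H$ on $H^2$. If $A$ is
bounded both on $L^2$ and on $H^2$, then
\begin{equation}\label{heis}
\epsi\frac{d}{dt}\alpha_t(A)\psi=i\,\alpha_t([H,A])\psi\,,\qquad\psi\in H^2\,.
\end{equation}
For large $c$ the conserved norm $\|(H+c)^{1/2}\psi\|$ is equivalent to $\|\psi\|_{H^1}$,
uniformly in $\epsi$ because $W$ is bounded. Hence
\begin{equation}\label{pbound}
\|p^\epsi(t)\psi\|\le C_0\|\psi\|_{H^1}
\end{equation}
with $C_0$ independent of $t$ and $\epsi$. For a vector of operators, $\|A\psi\|^2$ means
$\sum_j\|A_j\psi\|^2$. The next lemma is classical \cite{RaS}, and we include the proof for
completeness.

\begin{Lem}\label{ehr}
If $\psi\in D(|x|)\cap H^1$, then $\psi$ is in the domain of $x^\epsi(t)$ and
\begin{equation}\label{xint}
x^\epsi(t)\psi=\epsi x\psi+\int_0^tp^\epsi(s)\psi\,ds\,.
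\end{equation}
\end{Lem}
\begin{proof}
Integrating \eqref{heis} with $A=\e^{i\epsi\xi\cdot x}$, $\xi\in\R^d$, gives
\[
\e^{i\xi\cdot x^\epsi(t)}\psi=\e^{i\epsi\xi\cdot x}\psi
+i\int_0^t\e^{i\xi\cdot x^\epsi(s)}\big(\xi\cdot p^\epsi(s)+\tfrac\epsi2|\xi|^2\big)\psi\,ds
\]
for $\psi\in H^2$, and by \eqref{pbound} for $\psi\in H^1$. If also $\psi\in D(|x|)$, the
right hand side has partial derivatives at $\xi=0$ by dominated convergence. The claim
follows from Stone's theorem.
\end{proof}

Now fix $n\in\mathcal I$ and write $E$, $P$, $G$, $\eta$ without the index. Let
$v=\nabla E$. The following lemma says that the velocity $p$ equals the group velocity
$v(p)$, up to a time derivative and an error controlled by $G$.

\begin{Lem}\label{group}
$P$ maps $D(|x|)$ into itself. Furthermore, there are bounded operators
$B=(B_1,\dots,B_d)$ from $L^2$ to $H^2$ and a constant $C$, all independent of $\epsi$,
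such that
\begin{equation}\label{key}
\big\|\big(p-v(p)+[H,B]\big)\phi\big\|\le C\|G\phi\|+C\epsi\|\phi\|\,,\qquad\phi\in H^2\,.
\end{equation}
\end{Lem}
\begin{proof}
The operators
\[
G_\xi=\e^{-i\xi\cdot x}G\,\e^{i\xi\cdot x}
=H_{\rm per}+\xi\cdot p+\tfrac12|\xi|^2-E(p+\xi)
\]
depend smoothly on $\xi\in\R^d$ in the norm of operators from $H^2$ to $L^2$, and they all
have the spectrum of $G$. By \eqref{gap},
\[
P_\xi:=\e^{-i\xi\cdot x}P\,\e^{i\xi\cdot x}
=\frac1{2\pi i}\oint_{|z|=\eta/2}(z-G_\xi)^{-1}\,dz\,,
\]
so $P_\xi$ is smooth in the norm of operators from $L^2$ to $H^2$. For $\psi\in D(|x|)$ the
vector $\e^{i\xi\cdot x}P\psi=P_{-\xi}\,\e^{i\xi\cdot x}\psi$ is therefore differentiable in
$\xi$, which means that $P\psi\in D(|x|)$.

Let $B=\nabla_\xi P_\xi|_{\xi=0}$. It has three properties. First, differentiating
$G_\xi P_\xi=0$ at $\xi=0$ gives
\[
(p-v(p))P=-GB\,.
\]
Second, $P$ commutes with $E(p-\xi)$ by \eqref{mult}. So $P_\xi$ commutes with $E(p)$, and
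the same is true of $B$. Hence $[H_{\rm per},B]=[G,B]$. Third,
$\e^{-i\xi\cdot x}B\,\e^{i\xi\cdot x}=\nabla_\xi P_\xi$ is smooth and bounded in $\xi$, so
that $\|[\e^{i\xi\cdot x},B]\|\le C|\xi|$. Writing $W$ as a Fourier integral we obtain
$\|[W(\epsi x),B]\|\le C\epsi$.

By the first two properties we have, on $H^2$,
\[
p-v(p)+[H,B]=(p-v(p))(1-P)-BG+[W(\epsi x),B]\,.
\]
Now \eqref{key} follows from \eqref{coerc} and the third property.
\end{proof}

\section{Convergence of the position operator}\label{conv}

We keep $n\in\mathcal I$ fixed and take $0\le t\le T$, negative times being treated in the
same way. Constants may depend on $n$, $T$, and the functions $f$, $g$ below, but not on
$\epsi$, $t$, $\psi$, or the Fourier variables $\xi$, $\gamma$. We write $r_t=r_n(t;p)$ and
$k_t=k_n(t;p)$. These are commuting Fourier multipliers with
\[
\dot r_t=v(k_t)\,,\qquad\dot k_t=-\nabla W(r_t)\,,\qquad r_0=0\,,\qquad k_0=p\,.
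\]

Let $\mathcal D_n=\Ran P\cap D(|x|)$, a subspace of $H^2$. For an operator $A$ from
$\mathcal D_n$ to $L^2$ we put
\[
\|A\|_*=\sup\big\{\|A\psi\|:\ \psi\in\mathcal D_n,\ \|\psi\|+\||x|\psi\|\le1\big\}\,.
\]
If $u$ is smooth and periodic, then $u(p)$ commutes with $P$ and $[x,u(p)]=i(\nabla u)(p)$.
Hence $u(p)$ maps $\mathcal D_n$ into itself and
\begin{equation}\label{module}
\|A\,u(p)\|_*\le C\|u\|_{C^1}\|A\|_*\,.
\end{equation}
The quantity to be estimated is
\[
\delta(t)=\|x^\epsi(t)-r_t\|_*\,.
\]
By Lemma \ref{ehr} we have, for $\psi\in\mathcal D_n$,
\begin{equation}\label{diff}
(x^\epsi(t)-r_t)\psi=\epsi x\psi+\int_0^t\big(p^\epsi(s)-v(k_s)\big)\psi\,ds\,.
\end{equation}
The integrand is bounded by $C\|\psi\|$ because of \eqref{pbound} and \eqref{coerc}. So
$\delta$ is finite and Lipschitz continuous. We now bound in terms of $\delta$, in this
order, the error in functions of the position, the error in functions of the quasimomentum,
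and the distance from the band.

\begin{Lem}\label{pos}
For $f\in\mathcal S(\R^d)$ we have $\|f(x^\epsi(t))-f(r_t)\|_*\le C\delta(t)$.
\end{Lem}
\begin{proof}
Let $\psi\in\mathcal D_n$ and $\xi\in\R^d$. Since $\e^{is\xi\cdot r_t}\psi\in\mathcal D_n$
lies in the domain of $x^\epsi(t)$, Duhamel's formula applies and gives
\[
\big(\e^{i\xi\cdot x^\epsi(t)}-\e^{i\xi\cdot r_t}\big)\psi
=i\int_0^1\e^{i(1-s)\xi\cdot x^\epsi(t)}\,\xi\cdot\big(x^\epsi(t)-r_t\big)\,
\e^{is\xi\cdot r_t}\psi\,ds\,.
\]
The function $k\mapsto\e^{is\xi\cdot r_n(t;k)}$ has $C^1$-norm at most $C(1+|\xi|)$. Thus
\eqref{module} yields
\[
\big\|\e^{i\xi\cdot x^\epsi(t)}-\e^{i\xi\cdot r_t}\big\|_*\le C(1+|\xi|)^2\,\delta(t)\,.
\]
Integrate against the Fourier transform of $f$.
\end{proof}

\begin{Lem}\label{mom}
For smooth periodic $g$ we have
\[
\|g(p^\epsi(t))-g(k_t)\|_*\le C\epsi+C\int_0^t\delta(s)\,ds\,.
\]
\end{Lem}
\begin{proof}
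For $\gamma\in\Gamma$ the translation $\e^{i\gamma\cdot p}$ commutes with $H_{\rm per}$.
Therefore, by Taylor's formula,
\[
[H,\e^{i\gamma\cdot p}]=\e^{i\gamma\cdot p}\big(W(\epsi x-\epsi\gamma)-W(\epsi x)\big)
=-\epsi\,\e^{i\gamma\cdot p}\big(\gamma\cdot\nabla W(\epsi x)+\rho\big)
\]
with an operator $\rho$ of norm at most $C\epsi|\gamma|^2$. For $\psi\in\mathcal D_n$ the
vector $\e^{i\gamma\cdot p^\epsi(s)}\e^{i\gamma\cdot(k_t-k_s)}\psi$ equals
$\e^{i\gamma\cdot k_t}\psi$ at $s=0$ and $\e^{i\gamma\cdot p^\epsi(t)}\psi$ at $s=t$. By
\eqref{heis} its derivative with respect to $s$ is
\[
-i\,\e^{i\gamma\cdot p^\epsi(s)}
\Big(\gamma\cdot\big(\nabla W(x^\epsi(s))-\nabla W(r_s)\big)+\alpha_s(\rho)\Big)\,
\e^{i\gamma\cdot(k_t-k_s)}\psi\,.
\]
The last exponential is a periodic function of $p$ with $C^1$-norm at most $C(1+|\gamma|)$.
Lemma \ref{pos} for the components of $\nabla W$, together with \eqref{module}, gives
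\[
\big\|\e^{i\gamma\cdot p^\epsi(t)}-\e^{i\gamma\cdot k_t}\big\|_*
\le C(1+|\gamma|)^2\Big(\epsi+\int_0^t\delta(s)\,ds\Big)\,.
\]
Sum against the Fourier coefficients of $g$.
\end{proof}

The third estimate takes the place of the adiabatic theorem.

\begin{Lem}\label{energy}
We have $\|\alpha_t(G)\|_*\le C\epsi+C\delta(t)+C\int_0^t\delta(s)\,ds$.
\end{Lem}
\begin{proof}
Conservation of the quantum energy and of the classical energy read
\[
\alpha_t(G)=H-W(x^\epsi(t))-E(p^\epsi(t))\,,\qquad E(p)+W(0)=E(k_t)+W(r_t)\,.
\]
For $\psi\in\mathcal D_n$ we have $H\psi=(E(p)+W(\epsi x))\psi$. Hence, on $\mathcal D_n$,
\[
\alpha_t(G)=\big(W(\epsi x)-W(0)\big)+\big(W(r_t)-W(x^\epsi(t))\big)
+\big(E(k_t)-E(p^\epsi(t))\big)\,.
\]
For the first term use $|W(\epsi x)-W(0)|\le C\epsi|x|$. The other two are bounded by
Lemmas \ref{pos} and \ref{mom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We split the integrand of \eqref{diff} as
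\[
p^\epsi(s)-v(k_s)=\alpha_s\big(p-v(p)+[H,B]\big)+\big(v(p^\epsi(s))-v(k_s)\big)
-\alpha_s([H,B])\,.
\]
By \eqref{key}, the first term has $\|\cdot\|_*$-norm at most
$C\|\alpha_s(G)\|_*+C\epsi$, to which Lemma \ref{energy} applies. The second term is bounded
by Lemma \ref{mom}. By \eqref{heis}, the third term integrates to $i\epsi(\alpha_t(B)-B)$,
which has norm at most $C\epsi$. Since
$\int_0^t\!\int_0^s\delta\le T\int_0^t\delta$, we arrive at
\[
\delta(t)\le C\epsi+C\int_0^t\delta(s)\,ds\,.
\]
Gronwall's lemma gives $\delta(t)\le C\epsi$, which is \eqref{rate}.

It remains to sum over the bands. Let $\psi\in\Ran P_{\mathcal I}\cap D(|x|)\cap H^1$ and
$\psi_N=\sum_{n\in\mathcal I,\,n\le N}P_n\psi$. The $P_n$ commute with $H_{\rm per}$, so
$\psi_N\to\psi$ in the form domain $H^1$. By \eqref{pbound} the operators
$Y^\epsi(t)=\int_0^tp^\epsi(s)\,ds$ from $H^1$ to $L^2$ have norm at most $C_0T$. By Lemma
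\ref{group}, $P_n\psi\in\mathcal D_n$. Hence \eqref{rate} and \eqref{xint} show that
$Y^\epsi(t)\psi_N\to R(t)\psi_N$ for each $N$, uniformly for $|t|\le T$. In particular,
\[
\|R(t)(\psi_N-\psi_{N'})\|\le C_0T\|\psi_N-\psi_{N'}\|_{H^1}\,,
\]
so the series for $R(t)\psi$ converges. As $x^\epsi(t)\psi=\epsi x\psi+Y^\epsi(t)\psi$, we
conclude that
\[
\limsup_{\epsi\to0}\,\sup_{|t|\le T}\|x^\epsi(t)\psi-R(t)\psi\|
\le2C_0T\|\psi-\psi_N\|_{H^1}\,.
\]
Letting $N\to\infty$ finishes the proof.
\end{proof}

\section{Convergence of general observables}\label{obs}

Inserting $\delta(t)\le C\epsi$ into Lemmas \ref{pos} and \ref{mom}, we find that
\begin{equation}\label{fg}
\lim_{\epsi\to0}f(x^\epsi(t))\psi=f(R(t))\psi\,,\qquad
\lim_{\epsi\to0}g(p^\epsi(t))\psi=g(K(t))\psi
\end{equation}
for $f\in\mathcal S(\R^d)$, smooth periodic $g$, and $\psi\in\mathcal D_n$. All these
operators are bounded by $\|f\|_\infty$ or $\|g\|_\infty$, and by Lemma \ref{group} the
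spaces $\mathcal D_n$ span a dense subspace of $\Ran P_{\mathcal I}$. So \eqref{fg} extends
to all $f\in C_\infty(\R^d)$, all continuous periodic $g$, and all
$\psi\in\Ran P_{\mathcal I}$.

\begin{proof}[Proof of Theorem \ref{T2}]
Only the second assertion is left. Let $0\le\chi\le1$ be continuous, periodic, and equal to
one near $Z$. Then \eqref{fg} applies to $(1-\chi)g$ and to $\chi$. Since
$|\chi g|\le\|g\|_\infty\chi$, we get
\[
\limsup_{\epsi\to0}\|g(p^\epsi(t))\psi-g(K(t))\psi\|\le2\|g\|_\infty\|\chi(K(t))\psi\|\,.
\]
The right hand side tends to zero as $\chi$ decreases to $1_Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The $\gamma$-th term in \eqref{weyl} has norm at most $\|a_\gamma\|_\infty$, so it suffices
to consider a single term. Since $a_\gamma$ is uniformly continuous, this term differs from
$a_\gamma(\epsi x)\e^{i\gamma\cdot p}$ by $o(1)$ in norm. Finally,
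\[
\alpha_t\big(a_\gamma(\epsi x)\e^{i\gamma\cdot p}\big)\psi
=a_\gamma(x^\epsi(t))\,\e^{i\gamma\cdot p^\epsi(t)}\psi
\;\longrightarrow\;a_\gamma(R(t))\,\e^{i\gamma\cdot K(t)}\psi
\]
by two applications of \eqref{fg}, because
$\e^{i\gamma\cdot K(t)}\psi\in\Ran P_{\mathcal I}$.
\end{proof}

\begin{Rem}
Continuity of the symbol is not enough in Theorem \ref{T3}, even at $t=0$. Take $d=1$,
$\Gamma=\mathbb Z$, and $V(x)=\cos2\pi x$. Then all gaps are open
\cite[Section XIII.16]{RS4} and $P_{\mathcal I}=1$. Let $0\le\chi\le1$ be continuous,
supported in $(-\frac12,\frac12)$, and equal to one on $[-\frac14,\frac14]$, and set
\[
a(r,k)=\sum_{j\ge1}4^{-j}\sum_{16^j\le m<2\cdot16^j}\chi(2\cdot4^jr-m)\cos mk\,.
\]
The terms have disjoint supports in $r$, those with index $j$ lying in $(4^{j-1},4^j)$. So
$a$ is continuous, vanishes as $|r|\to\infty$, and $a(0,k)=0$. Let $\psi$ be the indicator
function of $[-\frac18,\frac18]$ and $\epsi=4^{-j}$. By \eqref{weyl},
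$a^{{\rm W},\epsi}\psi=\frac12 4^{-j}$ on each of the $16^j$ intervals $|x-m|\le\frac18$
with $16^j\le m<2\cdot16^j$. Hence $\|a^{{\rm W},\epsi}\psi\|\ge\frac12\|\psi\|$ for these
$\epsi$, although $a(R(0),K(0))=0$.
\end{Rem}

\section{Degenerate bands and band crossings}\label{deg}

The band entered the proof only through the smoothness and periodicity of $E_n$ and through
\eqref{gap}. The rank of the fibers of $P_n$ played no role, and no eigenfunction was ever
chosen. The argument therefore applies without change to an eigenvalue of constant
multiplicity which stays separated from the other bands.

At a band crossing, zero is no longer an isolated point of the spectrum of $G_n$. Then
\eqref{coerc} and the construction of $B$ break down. Conservation of energy can no longer
tell two bands apart at such a point, and the present method makes no statement about this
case.

\end{document}
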